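# Negation does not help the Prover: tree-like monotone proofs polynomially simulate Frege

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that forbidding negation in the Pudlák–Buss Prover–Adversary game costs only a constant factor in the number of rounds. It follows that the tree-like monotone sequent calculus polynomially simulates the full sequent calculus on monotone sequents. The best previous bound was quasipolynomial. We also prove the conjecture that cut elimination in deep inference, with cocontraction, can be done in polynomial time, and we remove negation from the Das–Delkos games for branching programs. The main step reduces counting $n$ formulas to counting $O(n^{2/3})$ formulas within $O(\log n)$ negation-free rounds.

## 1. Introduction

Pudlák and Buss [PB95] characterised Frege proofs by a game. A Prover asks for truth values of formulas until the Adversary's answers violate a truth table. A proof of size $s$ gives a strategy with $O(\log s)$ rounds, and a strategy is a balanced tree-like proof.

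This translation relies on negation: the lines of a proof are implications, and the Prover runs a binary search on conjunctions of them. Das and Delkos [DD26] met this obstacle in designing games for non-deterministic branching programs. They built negation into their queries, noting that it was unclear how to obtain closure under Boolean combinations inside the game in logarithmically many rounds.

The basic form of the problem is whether the Prover needs negation at all. In terms of proofs, let LK be the propositional sequent calculus, which is polynomially equivalent to Frege, and let MLK be its negation-free fragment. Does *tree-like* MLK polynomially simulate LK on monotone sequents?

### Best previous results

- Atserias, Galesi and Pudlák [AGP02] turned an LK proof of size $s$ of a monotone sequent in $n$ variables into an MLK proof of size $s^{O(1)}n^{O(\log n)}$. This bound also holds for tree-like proofs.
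- They also gave a sufficient condition for a polynomial simulation by *dag-like* MLK. Jeřábek [Jer11] and Buss, Kabanets, Kolokolova and Koucký [BKKK20] established that condition. The resulting proofs reuse subproofs heavily, and the tree-like case was left open.
- Jeřábek [Jer09] deduced from [AGP02] that cuts in the deep inference system SKS can be eliminated in time $s^{O(\log s)}$. Bruscoli, Guglielmi, Gundersen and Parigot [BGGP16] gave a direct quasipolynomial procedure. A polynomial bound was conjectured; see [Das15, §1].
- Jeřábek [Jer12] extended the quasipolynomial simulation to proofs of arbitrary sequents with monotone cuts, and to refutations of CNFs.

Even for the unrestricted pigeonhole principle, the known tree-like monotone proofs had quasipolynomial size; see [AGG01, Das14]. For weak versions of the principle, [Das14] obtained $n^{O(\log\log n)}$.

### New results

Definitions are in Section 2. All implicit constants are absolute.

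**Theorem 1.** Let $S$ be a monotone sequent and $\mathcal H$ a set of monotone sequents. Suppose the Prover has an $r$-round strategy for $S$ over $\mathcal H$, where $r\ge1$, and that $S$ and all queries have size at most $L$. Then she has a monotone strategy with $O(r)$ rounds and queries of size $2^{O(r)}L^2$. It is computable in time polynomial in $2^r$ and the size of the given strategy.

**Theorem 2.** An LK derivation of size $s$ of a monotone sequent from monotone hypotheses can be transformed in time $s^{O(1)}$ into a tree-like MLK derivation with $O(\log s)$ cuts on each branch.

Thus tree-like MLK, dag-like MLK and LK are polynomially equivalent on monotone sequents. A clause is a sequent of variables, so tree-like MLK is also polynomially equivalent to Frege as a refutation system for CNFs. By [Bus87], the pigeonhole principle has polynomial-size tree-like monotone proofs.

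**Theorem 3.** Every Frege or SKS proof of a formula in negation normal form can be transformed in polynomial time into a proof in the cut-free deep inference system $\mathrm{KS}\cup\{\mathsf{ac}{\uparrow}\}$.

**Theorem 4.** Every LK proof, of an arbitrary sequent, can be transformed in polynomial time into a tree-like LK proof in which all cut formulas are monotone.

**Corollary 5.** In the games DB and NB of [DD26], every $r$-round strategy ($r\geq 1$) for a sequent of branching programs can be replaced by an $O(r)$-round strategy in which no query contains $\neg$. In particular, an eLNDT proof of size $s$ gives a negation-free NB strategy with $O(\log s)$ rounds.

### The method

Suppose exactly $k$ of $x_1,\dots,x_n$ are true. Then $\neg x_i$ is equivalent to the monotone statement "at least $k$ of the other variables are true". These are Berkowitz's pseudocomplements [Ber82]. They let the Prover imitate any strategy until the Adversary violates a basic property of threshold formulas. The difficulty is to refute such a violation quickly.

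As in [AGP02], we apply the simulation to the LK proofs of the threshold properties themselves. The new ingredient is a way to negate $n$ variables using only thresholds of arity $m\approx n^{2/3}$ and $O(\log n)$ answers from the Adversary.

Split the variables into about $n^{1/3}$ blocks. The Prover cannot afford to ask for the count of each block. Instead she writes each count as two digits in base about $n^{1/3}$. All the upper digits together, written in unary, occupy only $m$ bits, so one pseudocomplement construction negates them all. The lower digits then become monotone formulas. They also occupy $m$ bits, so a second construction negates them. From both digits she obtains the negations of the variables.

A violation at arity $n$ thereby yields a single violation at arity $O(n^{2/3})$ after $O(\log n)$ rounds. The costs form a geometric series. Extracting digits from the top down is in the spirit of Fischer's inverter [Fis75], and the block sizes were suggested by Leighton's columnsort [Lei85].

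## 2. Preliminaries

Formulas are built from variables and the constants $0,1$ using binary $\wedge,\vee$ and $\neg$. A formula is *monotone* if it contains no $\neg$. Size is the number of symbols. Long conjunctions and disjunctions are bracketed as balanced trees. The empty conjunction is $1$ and the empty disjunction is $0$.

LK has the axioms $A\to A$, $\;0\to\;$ and $\;\to1$, the usual structural and logical rules, and cut. A derivation from $\mathcal H$ may also use members of $\mathcal H$ as initial sequents, any number of times. MLK is LK restricted to monotone formulas.

### The game

A *position* is a finite partial map $v$ from formulas to $\{0,1\}$. It *falsifies* $\Gamma\to\Delta$ if it gives $1$ to every member of $\Gamma$ and $0$ to every member of $\Delta$. A *simple contradiction* is one of the following:

- $v(0)=1$ or $v(1)=0$;
- values of a compound formula and of all its immediate subformulas that violate the truth table of its main connective.

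The game for a sequent $S$ over $\mathcal H$ starts from the smallest position falsifying $S$. If the two sides of $S$ share a formula, the Prover wins at once. In each round she asks a formula and the Adversary assigns it a value. Values are never changed or forgotten. She wins when the position contains a simple contradiction or falsifies a member of $\mathcal H$. When $\mathcal H$ is not mentioned, it is empty.

A *strategy* always means a winning strategy for the Prover. It is given by $S$ and a binary tree, each leaf of which names the contradiction or hypothesis that wins there. It is *monotone* if all its queries are monotone.

Strategies are closed under substitution. From a strategy for $S$ and a substitution $\theta$, we get a strategy for $\theta S$ by asking $\theta\varphi$ in place of $\varphi$.

Below, "the Prover can achieve X" always means that she can achieve X *or win*. To *force* a value is to achieve it in this sense. We assume she begins by forcing $v(0)=0$ and $v(1)=1$.

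We use three tactics and their duals. Each takes $O(\log(t+1))$ rounds, and uses only monotone queries if the $F_j$ are monotone.

**Binary search.** Given $F_0,\dots,F_t$ with $v(F_0)=1$ and $v(F_t)=0$, she can find $j$ with $v(F_j)=1$ and $v(F_{j+1})=0$. No logical relation between the $F_j$ is needed.

**Disjunctions.** Let $D=\bigvee_{j=1}^tF_j$. If $v(D)=1$, she can find $j$ with $v(F_j)=1$. If $v(F_j)=1$, she can force $v(D)=1$. If $v(D)=0$, she can force $v(F_j)=0$ for any chosen $j$. In each case she follows one branch of the balanced tree, asking the nodes on it and their siblings.

**Least index.** Given $F_1,\dots,F_t$, one of which has value $1$, she can find $j$ with
$$v(F_j)=1\quad\text{and}\quad v\Big(\bigvee_{i<j}F_i\Big)=0 .$$
To do so, put $P_j=\bigvee_{i\le j}F_i$ and force $v(P_t)=1$. Binary search gives $j$ with $v(P_{j-1})=0$ and $v(P_j)=1$. She then finds $i\le j$ with $v(F_i)=1$. If $i<j$, she wins against $v(P_{j-1})=0$.

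The next lemma is essentially from [PB95].

**Lemma 6.**

(a) Suppose each member of $\mathcal H$ has at most two formulas. An LK derivation of $S$ from $\mathcal H$ of size $s$ gives, in polynomial time, a strategy with $O(\log s)$ rounds and queries of size $s^{O(1)}$.

(b) For monotone $S$ and $\mathcal H$, a monotone $r$-round strategy gives, in time polynomial in its size, a tree-like MLK derivation of $S$ from $\mathcal H$ with at most $r$ cuts on each branch.

*Proof.* (a) For the $j$th line $\Gamma_j\to\Delta_j$, put $F_j=\neg\bigwedge\Gamma_j\vee\bigvee\Delta_j$. The Prover forces the last $F_j$ to be $0$. By the dual of the least index tactic, she finds $j$ with $v(F_j)=0$ and $v(\bigwedge_{i<j}F_i)=1$.

She can now force any chosen member of $\Gamma_j$ to be $1$, and any chosen member of $\Delta_j$ to be $0$. This wins if line $j$ is an axiom or a hypothesis.

Otherwise, for each premise $i$ she forces $v(F_i)=1$. She then finds a member of $\Gamma_i$ with value $0$ or a member of $\Delta_i$ with value $1$. If a formula so found occurs on the same side of line $j$, she wins. For a structural rule or a cut this must happen. For a logical rule, the remaining case is that all formulas found are auxiliary. She then forces the value of the principal formula and asks its immediate subformulas, which gives a simple contradiction.

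(b) Omit repeated queries. Label each node by the sequent with the formulas of value $1$ on the left and those of value $0$ on the right. An inner label follows from its children by a cut and structural rules. A leaf label follows by structural rules from a hypothesis or from the sequent expressing a simple contradiction. The latter has a cut-free monotone proof with $O(1)$ lines. ∎

### Threshold formulas

For a list $X$, let $X[i/c]$ be the list with its $i$th entry replaced by $c$. The following published result is the only substantial one used in proving Theorems 1 and 2. It is the sufficient condition of [AGP02]. Jeřábek [Jer11] proved it by formalising the sorting network of [AKS83], under an assumption on expanders that was then proved in [BKKK20].

**Fact 7** ([Jer11, BKKK20]). In time $n^{O(1)}$ one can construct monotone formulas $T^n_k(x_1,\dots,x_n)$, for $0\le k\le n+1$, together with LK proofs of
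$$\to T^n_0(x),\qquad T^n_{n+1}(x)\to,\qquad T^n_k(x[i/0])\to T^n_{k+1}(x[i/1])$$
for all $0\le k\le n$ and $1\le i\le n$.

The formula $T^n_k$ says that at least $k$ of its arguments are true. The proofs in Fact 7 may use negation and may be dag-like.

By the first two sequents, we may take $T^n_0$ to be the constant $1$ and $T^n_{n+1}$ to be the constant $0$, and we do so. The *counting sequents of arity $n$* are, for $0\le k\le n$ and $1\le i\le n$,
$$T^n_k(x)\;\to\; x_i,\;T^n_k(x[i/0]),\tag{C0}$$
$$x_i,\;T^n_k(x[i/0])\;\to\; T^n_{k+1}(x).\tag{C1}$$

These too have LK proofs constructible in time $n^{O(1)}$. Indeed, for any monotone $F$, induction on $F$ gives short proofs of $F(x)\to x_i,F(x[i/0])$ and of $x_i,F(x[i/1])\to F(x)$. The first gives (C0), and the second with Fact 7 gives (C1).

An *$n$-ary counting instance* is the result of substituting monotone formulas for the variables in a counting sequent of arity $n$.

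## 3. Playing with proposed negations

Let $A=(A_1,\dots,A_n)$ and $N=(N_1,\dots,N_n)$ be lists of monotone formulas. We think of $N_i$ as a proposed negation of $A_i$. A *clash* of $(A,N)$ is an index $i$ such that $v(A_i)$ and $v(N_i)$ are defined and equal.

The first lemma is the game form of the pseudocomplement argument of [AGP02].

**Lemma 8.** Given a list $A$ of $n$ monotone formulas, the Prover can select $k$ in $O(\log(n+1))$ monotone rounds so that the following holds. With
$$\overline A_i=T^n_k(A[i/0]),$$
any later position containing a clash of $(A,\overline A)$ falsifies an $n$-ary counting instance with arguments $A$.

*Proof.* Binary search gives $k$ with $v(T^n_k(A))=1$ and $v(T^n_{k+1}(A))=0$. A clash with common value $0$ falsifies (C0). A clash with common value $1$ falsifies (C1). ∎

Next we show that any proposed negations suffice to imitate a strategy, up to a clash. For a finite set $Q$ of formulas, call $\varphi\in Q$ *basic* if it is a variable or has an immediate subformula outside $Q$.

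**Lemma 9.** Let $\sigma$ be an $r$-round strategy for a monotone sequent $S$ over a set $\mathcal H$ of monotone sequents. Let $Q$ be a finite set of formulas of size at most $L$ that contains all queries of $\sigma$ and all formulas in the simple contradictions named at its leaves. Let $A$ list the monotone basic members of $Q$. Let $N$ be any list of equally many monotone formulas, of size at most $M$, where $M\geq 1$.

From any position falsifying $S$, the Prover can find a clash of $(A,N)$ in $O(r+\log(|Q|+2))$ rounds, using monotone queries of size $O(|Q|LM)$.

*Proof.* Define monotone formulas $\varphi^+,\varphi^-$ for $\varphi\in Q$ by the following table. The last three rows apply to non-basic formulas.

| $\varphi$ | $\varphi^+$ | $\varphi^-$ |
|---|---|---|
| $A_i$ | $A_i$ | $N_i$ |
| $0$, or basic and not monotone | $0$ | $1$ |
| $1$ | $1$ | $0$ |
| $\neg\psi$ | $\psi^-$ | $\psi^+$ |
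| $\psi\wedge\chi$ | $\psi^+\wedge\chi^+$ | $\psi^-\vee\chi^-$ |
| $\psi\vee\chi$ | $\psi^+\vee\chi^+$ | $\psi^-\wedge\chi^-$ |

These formulas have size $O(LM)$. By induction, $\varphi^+=\varphi$ whenever $\varphi\in Q$ is monotone.

The Prover follows $\sigma$, asking $\varphi^+$ whenever $\sigma$ asks $\varphi$. Monotone formulas, including those of $S$, have the same values in the simulated play as in the real one. So if the simulated play ends by falsifying a hypothesis, she has won.

Otherwise it ends in a simple contradiction. The main formula of that contradiction is not basic, by the choice of $Q$. If it is a constant, conjunction or disjunction, the real play also has a simple contradiction. If it is a negation $\neg\psi$, then $v(\psi^+)=v(\psi^-)$.

Suppose this common value is $1$. List $Q$ as $\varphi_1,\dots,\varphi_t$ in order of nondecreasing size, and put $F_j=\varphi_j^+\wedge\varphi_j^-$. The Prover forces $v(\psi^+\wedge\psi^-)=1$. By the least index tactic she finds $j$ with $v(F_j)=1$ and $v(\bigvee_{i<j}F_i)=0$. She forces $v(\varphi_j^+)=v(\varphi_j^-)=1$. There are three cases.

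- If $\varphi_j$ is some $A_i$, this is a clash.
- If $\varphi_j$ is a constant or another basic formula, then $v(0)=1$ and she has won.
- Otherwise she asks $\chi^+$ and $\chi^-$ for each immediate subformula $\chi$ of $\varphi_j$. Unless there is a simple contradiction, one such $\chi$ has $v(\chi^+)=v(\chi^-)=1$. For example, if $\varphi_j$ is a conjunction, both positive versions and at least one negative version have value $1$. Now $\chi=\varphi_i$ for some $i<j$. She forces $v(F_i)=1$ and wins against $v(\bigvee_{i<j}F_i)=0$.

If the common value is $0$, the dual argument applies with $F_j=\varphi_j^+\vee\varphi_j^-$. ∎

## 4. Negating many variables with short thresholds

This section contains the main construction.

**Lemma 10.** Let $q\ge2$, $m=q^2-1$ and $n\le(q+1)m$. From any position, the Prover can in $O(\log q)$ rounds select monotone formulas $N=(N_1,\dots,N_n)$ with the following property. From any later clash of $((x_1,\dots,x_n),N)$, she can in $O(\log q)$ further rounds reach a position falsifying an $m$-ary counting instance.

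All queries are monotone. The queries, the $N_i$ and the arguments of the instance have size $q^{O(1)}$.

*Proof.* Pad the variables with constants $0$ and divide them into blocks $X_1,\dots,X_{q+1}$, each of length $m$. Put
$$C_{j,k}=T^m_k(X_j)\qquad(0\le k\le q^2).$$
Thus $C_{j,0}$ is the constant $1$ and $C_{j,q^2}$ is the constant $0$.

The number of true entries in a block has two digits in base $q$. We indicate the intended meaning of each formula in terms of these digits, but the verification uses only the syntactic definitions.

**Upper digits.** Put
$$U_{j,a}=C_{j,qa}\qquad(0\le a\le q).$$
This says that the upper digit for block $j$ is at least $a$. The list
$$U=(U_{j,a}:1\le j\le q+1,\ 1\le a\le q-1)$$
has exactly $(q+1)(q-1)=m$ entries. The Prover applies Lemma 8 once, to this whole list, and obtains formulas $\overline U_{j,a}$. Also put $\overline U_{j,q}=1$.

**Lower digits.** Put
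$$W_{j,b}=\bigvee_{a=0}^{q-1}\big(C_{j,qa+b}\wedge\overline U_{j,a+1}\big)\quad(0\le b\le q-1),\qquad W_{j,q}=0 .$$
This says that the lower digit for block $j$ is at least $b$. The list
$$W=(W_{j,b}:1\le j\le q+1,\ 1\le b\le q-1)$$
also has exactly $m$ entries. She applies Lemma 8 to it and obtains formulas $\overline W_{j,b}$. Also put $\overline W_{j,q}=1$.

**The proposed negations.** If the variable $z$ is the $i$th entry of $X_j$, its proposed negation is
$$N_z=\bigvee_{0\le a,b\le q-1}\Big(\overline U_{j,a+1}\wedge\overline W_{j,b+1}\wedge T^m_{qa+b}(X_j[i/0])\Big).$$

The selection used two binary searches, so $O(\log q)$ rounds. Threshold formulas are nested at most three deep, so all sizes are $q^{O(1)}$.

**Verification.** Suppose that later $v(z)=v(N_z)$, where $z$ is the $i$th entry of $X_j$. We drop the index $j$. By Lemma 8, the Prover is finished as soon as there is a clash of $(U,\overline U)$ or of $(W,\overline W)$.

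*Case 1: $v(z)=v(N_z)=1$.* She finds $a,b$ such that, with $k=qa+b$,
$$v(\overline U_{a+1})=v(\overline W_{b+1})=v\big(T^m_k(X[i/0])\big)=1 .$$
She asks $C_{k+1}$. The answer $0$ falsifies (C1) with arguments $X$. So assume $v(C_{k+1})=1$.

- If $a=b=q-1$, then $C_{k+1}$ is the constant $0$, and she has won.
- If $b=q-1$ and $a<q-1$, then $C_{k+1}$ is $U_{a+1}$. This is a clash of $(U,\overline U)$.
- If $b<q-1$, then $C_{k+1}\wedge\overline U_{a+1}$ is a disjunct of $W_{b+1}$, and both its conjuncts have value $1$. She forces $v(W_{b+1})=1$. This is a clash of $(W,\overline W)$.

*Case 2: $v(z)=v(N_z)=0$.* She proceeds in four steps.

1. Since $U_0$ is $1$ and $U_q$ is $0$, binary search gives $a'$ with $v(U_{a'})=1$ and $v(U_{a'+1})=0$. She asks $\overline U_{a'+1}$. The answer $0$ is a clash if $a'+1<q$, and a simple contradiction if $a'+1=q$. So assume the answer is $1$. As $U_{a'}\wedge\overline U_{a'+1}$ is a disjunct of $W_0$, she forces $v(W_0)=1$.

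2. Since $W_q$ is $0$, binary search gives $b$ with $v(W_b)=1$ and $v(W_{b+1})=0$. She asks $\overline W_{b+1}$. As in step 1, we may assume the answer is $1$.

3. From $v(W_b)=1$ she finds $a$ with $v(C_{qa+b})=v(\overline U_{a+1})=1$. We do not need $a=a'$.

4. She asks $T^m_{qa+b}(X[i/0])$. The answer $0$ falsifies (C0) with arguments $X$. After the answer $1$, all three conjuncts in the disjunct $(a,b)$ of $N_z$ have value $1$. She then wins against $v(N_z)=0$.

Each case uses a constant number of tactics on lists of length $O(q^2)$, so it takes $O(\log q)$ rounds. ∎

## 5. Proofs of Theorems 1 and 2

**Proposition 11.** Every counting sequent of arity $n$ has a monotone strategy with $O(\log(n+1))$ rounds and queries of size $n^{O(1)}$. The strategy is constructible in time $n^{O(1)}$.

*Proof.* We construct the strategies by recursion on $n$. Let $R(n)$ and $\Lambda(n)$ be the largest number of rounds and the largest query size among those constructed for arity $n$.

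Put $q=\lceil n^{1/3}\rceil$ and $m=q^2-1$. Fix a constant $n_0\ge2$ such that $m\le n^{3/4}$ whenever $n\ge n_0$.

If $n<n_0$, the Prover asks all subformulas of the sequent. The sequent is valid, so a simple contradiction results.

Let $n\ge n_0$, and let $S$ be a counting sequent of arity $n$. Take its polynomial-size LK proof, replacing any variables other than $x_1,\dots,x_n$ by $0$. Lemma 6(a) gives a strategy $\sigma$ for $S$, possibly using negation, with $O(\log n)$ rounds and queries of size $n^{O(1)}$. Let $Q$ consist of all subformulas of $S$ and of the queries of $\sigma$. Then $|Q|=n^{O(1)}$, and the basic members of $Q$ are among $x_1,\dots,x_n$.

Since $n\le q^3\le(q+1)m$, Lemma 10 applies. The monotone strategy for $S$ has four phases.

1. Select proposed negations $N$ for $x_1,\dots,x_n$, by Lemma 10.
2. Imitate $\sigma$ to find a clash of $(x,N)$, by Lemma 9.
3. Turn the clash into a falsified $m$-ary counting instance, by Lemma 10.
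4. Play the strategy already constructed for that counting sequent of arity $m$, with the arguments of the instance substituted for its variables.

Phases 1–3 take $O(\log n)$ rounds. Their queries, and the formulas substituted in phase 4, are monotone and have size $n^{O(1)}$. Each play enters at most one recursive call. So for an absolute constant $c$,
$$R(n)\le c\log n+R(m),\qquad \Lambda(n)\le n^c\Lambda(m).$$

The logarithms of the successive arities sum to at most $\sum_{t\ge0}(3/4)^t\log n=4\log n$. Hence
$$R(n)\le4c\log n+O(1),\qquad \Lambda(n)=O(n^{4c}).$$

Each query and each leaf label is computable in time $n^{O(1)}$ from the preceding answers. The tree has fewer than $2^{R(n)+1}=n^{O(1)}$ nodes, so all of it is constructible in polynomial time. ∎

**Proof of Theorem 1.** Let $\sigma$ be the given strategy. Let $Q$ consist of its queries and the formulas in the simple contradictions named at its leaves. There are fewer than $2^r$ queries and at most $2^r$ leaves, so $|Q|\le2^{r+2}$. Let $A$ list the monotone basic members of $Q$, and let $n\le2^{r+2}$ be its length.

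If $n=0$, no clash is possible, and Lemma 9 already wins. Otherwise the Prover selects $\overline A$ by Lemma 8. Its entries have size at most $2^{O(r)}L$. By Lemma 9 she finds a clash of $(A,\overline A)$. The position now falsifies an $n$-ary counting instance with arguments $A$. She wins by Proposition 11, with $A$ substituted for the variables.

Each phase takes $O(r)$ rounds and uses monotone queries of size at most $2^{O(r)}L^2$. There are $2^{O(r)}$ nodes, and each is computable within the stated time bound. ∎

**Proof of Theorem 2.** Replace each hypothesis $\Gamma\to\Delta$ used in the derivation by $\bigwedge\Gamma\to\bigvee\Delta$. The original has a short LK derivation from its replacement. Conversely, the replacement has a short, cut-free, tree-like MLK derivation from the original.

Lemma 6(a) gives a strategy over the new hypotheses with $O(\log s)$ rounds and queries of size $s^{O(1)}$. Theorem 1 makes it monotone, with bounds of the same form. Apply Lemma 6(b), and derive the new hypotheses from the old ones at the leaves. ∎

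## 6. Applications

### Polynomial cut elimination in deep inference

In SKS, formulas are built from literals and $0,1$ by $\wedge$ and $\vee$. They are taken modulo associativity, commutativity and the standard unit equations. A derivation is a sequence of rewriting steps, each applied anywhere inside a formula. A proof is a derivation starting from $1$. For literals $a$, the structural rules are:

| Down rule | Up rule |
|---|---|
| identity: $1\Rightarrow a\vee\bar a$ | cut: $a\wedge\bar a\Rightarrow0$ |
| weakening: $0\Rightarrow a$ | coweakening: $a\Rightarrow1$ |
| contraction: $a\vee a\Rightarrow a$ | cocontraction ($\mathsf{ac}{\uparrow}$): $a\Rightarrow a\wedge a$ |

The logical rules are switch and medial:
$$A\wedge(B\vee C)\Rightarrow(A\wedge B)\vee C,\qquad (A\wedge B)\vee(C\wedge D)\Rightarrow(A\vee C)\wedge(B\vee D).$$
KS consists of the down rules and the logical rules. We use three standard facts.

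1. SKS and Frege are polynomially equivalent [BG09].
2. Weakening, coweakening, contraction and cocontraction on arbitrary formulas are derivable in polynomial time from their atomic versions and the logical rules [BGGP16, Das15].
3. Coweakening can be removed from a cut-free proof in polynomial time, leaving it cut-free [GG08, BGGP16, Das15].

The passage from tree-like monotone proofs to deep inference below follows [Jer09].

**Proof of Theorem 3.** By the first fact, we may start from an LK proof of size $s$. Write its conclusion as $G(p,\bar p)$, where $G(p,y)$ is monotone. Under the assumption $p_i\vee y_i$, the formula $\neg p_i$ implies $y_i$. Induction on $G$ therefore gives an LK proof of size $s^{O(1)}$ of the monotone sequent
$$\bigwedge_i(p_i\vee y_i)\to G(p,y).$$
Lemma 6(a) and Theorem 1 give a monotone strategy for it with $O(\log s)$ rounds and queries of size $s^{O(1)}$.

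At a node of the strategy, let $P$ be the conjunction of the formulas of value $1$, and $D$ the disjunction of those of value $0$. We build a derivation $P\Rightarrow D$ that uses neither identity nor cut.

At a leaf, the simple contradiction gives this derivation directly from the four rules in the second fact. For example, $A\wedge B\Rightarrow A$ is a coweakening and $A\Rightarrow A\vee B$ is a weakening.

At a node with query $A$, the children supply $P\Rightarrow A\vee D$ and $P\wedge A\Rightarrow D$. We combine them as
$$P\Rightarrow P\wedge P\Rightarrow P\wedge(A\vee D)\Rightarrow(P\wedge A)\vee D\Rightarrow D\vee D\Rightarrow D .$$
Each child derivation is used once, so the total number of steps is polynomial. Each of the $O(\log s)$ levels adds a polynomial-size context, so every line has polynomial size.

In the derivation at the root, substitute $\bar p_i$ for $y_i$. Its premise becomes $\bigwedge_i(p_i\vee\bar p_i)$, which follows from $1$ by identity steps. This is a cut-free proof of $G(p,\bar p)$. The second and third facts turn it into a proof in $\mathrm{KS}\cup\{\mathsf{ac}{\uparrow}\}$. ∎

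### Monotone cuts for arbitrary sequents

**Proof of Theorem 4.** Let the given proof end in $\Gamma\to\Delta$, with variables among $p_1,\dots,p_n$. For $0\le k\le n$, put
$$N^k_i=T^n_k(p[i/0]),\qquad V_k=\bigvee_i(p_i\wedge N_i^k).$$
For each subformula $\varphi$ of the sequent, define $\varphi_k^+$ and $\varphi_k^-$ by the table in Lemma 9. Here only the variables are basic, and $N^k_i$ is the proposed negation of $p_i$.

Induction on $\varphi$ gives cut-free tree-like proofs of
$$\varphi_k^+\to\varphi,V_k\qquad\text{and}\qquad\varphi_k^-,\varphi\to V_k.\tag{$*$}$$
The only nontrivial base case is $N_i^k,p_i\to V_k$, which follows from the definition of $V_k$. Each induction step uses one proof for each immediate subformula, so the sizes are polynomial.

Let $\mathcal H$ consist of the monotone sequents $\gamma_k^-\to V_k$ and $\delta_k^+\to V_k$, for all $\gamma\in\Gamma$, $\delta\in\Delta$ and $0\le k\le n$. We construct a polynomial-size LK derivation of the empty sequent from $\mathcal H$.

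Fix $k$, and reason in LK under the assumptions $T^n_k(p)$ and $\neg T^n_{k+1}(p)$. The counting sequents give $N_i^k\leftrightarrow\neg p_i$ for every $i$. Hence $\neg V_k$ holds. By induction on formulas, we also get $\gamma_k^-\leftrightarrow\neg\gamma$ and $\delta_k^+\leftrightarrow\delta$. So $\mathcal H$ makes every $\gamma$ true and every $\delta$ false, contradicting the given proof of $\Gamma\to\Delta$. This derives $T^n_k(p)\to T^n_{k+1}(p)$ from $\mathcal H$. Chaining over $k$ gives $1\to0$, and thus the empty sequent.

By Theorem 2, we obtain a polynomial-size tree-like MLK derivation of the empty sequent from $\mathcal H$. Add $\Gamma$ to the left and $\Delta$ to the right of every line. Each leaf becomes a weakening of an axiom or of a sequent in $(*)$, so it has a short cut-free tree-like proof. The result proves $\Gamma\to\Delta$, and all its cuts are monotone. ∎

### The branching program games

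**Proof of Corollary 5.** In the notation of [DD26], regard decisions $ApB$ and extension variables as atoms. As there, a variable $p$ is identified with $0p1$. The queries of DB and NB are then exactly the Boolean formulas over the respective atoms.

Each decision, extension or similarity contradiction assigns values only to $\neg$-free queries. So it amounts to falsifying a monotone sequent over these atoms. Let $\mathcal H$ be the set of these sequents. The remaining contradictions are the truth-table contradictions, which agree with ours after at most one extra query.

Theorem 1 now applies, and its construction introduces no new atoms. The last assertion follows from the translation of proofs into $O(\log s)$-round strategies in [DD26, §4]. ∎

Conjunction and disjunction of non-deterministic branching programs are series and parallel composition. So every query in the resulting strategy directly describes such a program, without the Immerman–Szelepcsényi complementation used in [DD26].

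## 7. Limits of the result

The polynomials in Theorems 2–4 inherit a large exponent from Fact 7. Any smaller threshold formulas with the same short LK proofs can be substituted without changing the argument.

Theorem 3 uses cocontraction, as do the quasipolynomial results it improves. We do not determine whether KS alone polynomially simulates Frege.
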